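\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hs}{\mathsf{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\title[Root numbers in arbitrary degree]{Root numbers for twisted Fermat quotient curves of arbitrary degree}
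\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\geq 3$ be an integer and $\delta$ a nonzero rational number. We determine the root number of the Hecke character attached to the quotient $y^m=x^r(\delta-x)^s$ of the curve $X^m+Y^m=\delta$, for all $m$, $r$, $s$ and $\delta$. The formula holds for Jacobi sums in any number of variables, so it also covers all odd-dimensional diagonal hypersurfaces over $\Q$. It extends theorems of Rohrlich and Yanagihara, in which $m$ is an odd prime power and $\delta$ is restricted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m\geq 3$ be an integer, $K=\Q(\zeta_m)$ and $\delta\in\Q^\times$. Take integers $r,s,t$, none divisible by $m$, with $m\mid r+s+t$ and $\gcd(m,r,s)=1$. The smooth projective model $C$ of
$$y^m=x^r(\delta-x)^s$$
is covered by the twisted Fermat curve $X^m+Y^m=\delta$. Let $\Jac(C)^{\rm new}$ be the largest quotient of its Jacobian on which $y\mapsto\zeta_my$ satisfies the $m$-th cyclotomic polynomial. This is an abelian variety over $\Q$ with CM by $K$. Up to isogeny, the Jacobian of the twisted Fermat curve is a product of such new parts, for degrees dividing $m$. Their $L$-functions come from the following characters.

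\begin{definition}
Let $\ba=(a_1,\dots,a_n)$ be integers, none divisible by $m$, whose sum is divisible by $m$, and let $D\in\Q^\times$. For a prime $\fp\nmid m$ of $K$, let $\chi=\leg{\cdot}{\fp}_m$ be the power residue symbol, fix a nontrivial additive character $\psi_0$ of the residue field, and put $g(a)=-\sum_{x\neq0}\chi(x)^a\psi_0(x)$. We write $\phi=\phi_{\ba,D}$ for the unitary Hecke character of $K$ given at almost all $\fp$ by
$$\phi(\fp)=\chi(D)\,g(a_1)\cdots g(a_n)\,\cN(\fp)^{-n/2}.$$
\end{definition}

We have $L(s,\Jac(C)^{\rm new})=L(s-\frac12,\phi)$ for $\ba=(r,s,t)$ and $D=(-\delta)^{r+s}$ (Proposition \ref{Lfun}). More generally, for odd $n$ these characters, taken over the divisors of $m$, describe the middle cohomology of the hypersurfaces $c_1X_1^m+\dots+c_nX_n^m=0$ \cite{We}. Our aim is to compute the sign $W(\phi)=\pm1$ of the functional equation. For the curve $C$, it conjecturally gives the parity of the rank of $\Jac(C)^{\rm new}(\Q)$.

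The earlier results concern $n=3$. Let $\ell$ be an odd prime. For $\delta=1$, Gross and Rohrlich \cite{GR} treated $m=\ell$, and Rohrlich \cite{Ro} treated $m=\ell^N$. Twists with $m=\ell$ were studied by Stoll \cite{St} and Shu \cite{Shu}. For $m=\ell^N$, Yanagihara \cite{Y1} found the root number when $\ell\nmid rst$ and $\ord_\ell(\delta)$ is zero or prime to $\ell$. The sequel \cite{Y2} adds the case $\ell^{N-1}\|r$, $\ell\nmid st\delta$. In even degree, the cases $m=4,6$ are the elliptic curves of Birch--Stephens \cite{BS} and Liverance \cite{Li}, Bisatt's curves $y^2=x^\ell+a$ \cite{Bi} have $m=2\ell$, and one family with $m=8$ appears in \cite{BPT}. Here we make no assumption on $m$, $\ba$ or $D$. The answer involves the following local data.

\begin{definition}\label{data}
For a prime $p$, let $q=p^N\|m$, $I_p=\{j: q\nmid a_j\}$ and $n_p=\#I_p$. Thus $I_p=\emptyset$ if $p\nmid m$. Let $\varepsilon\in\{0,1\}$ be the parity of $n_2$. If $p\mid m$, put $N_j=N-\ord_p(a_j)$ for $j\in I_p$, and
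$$z_p=\sum_{j\in I_p}\gamma(p^{N_j})a_j,\qquad
\tau_p=\frac{n_p}{2}+\frac{(p-1)\ord_p(D)}{m}-\sum_{j\in I_p}\bigl((p-1)N_j+1\bigr)\frac{a_j}{m},$$
where $\gamma(2)=0$, $\gamma(3)=2$, $\gamma(4)=11$, $\gamma(8)=15$, and $\gamma=-1$ otherwise. Set
$$\Delta_p=\begin{dcases}
D\,(1+z_p)\prod_{j\in I_p}a_j^{a_j}&(p\neq2)\\
(-1)^{n_2/2}D&(q=2)\\
(-1)^{\varepsilon q/4}\,5^{-(2z_2+5\varepsilon q)/8}\,D\prod_{j\in I_2}a_j^{a_j+q/2}&(4\mid q).
\end{dcases}$$
We put $\nu_p=1$ in the following cases, and $\nu_p=0$ otherwise:
\begin{itemize}
\item $p\nmid m$ and $m\nmid\ord_p(D)$;
\item $p\mid m$ is odd, $\Delta_p\in\Q_p^{\times q}$ and $\tau_p\notin\Z[1/p]$;
\item $q=2$ and $\ord_2(D)$ is odd;
\item $q=2$, $\Delta_2\in4^{\Z}(1+4\Z_2)$ and $\tau_2\notin\Z[1/2]$;
\item $4\mid q$, $\varepsilon=1$ and $\Delta_2\in(-4)^{(q/4)\Z}(1+q\Z_2)$;
\item $4\mid q$, $\varepsilon=0$, $\Delta_2\in(-4)^{(q/4)\Z}(1+2q\Z_2)$ and $\tau_2\notin\Z[1/2]$.
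\end{itemize}
Finally, let $p\mid m$ be odd and $\Delta\in\Q_p^\times\setminus\Q_p^{\times q}$. Let $0\le b<q$ be the residue of $\ord_p(\Delta)$ modulo $q$, and let $c=b+\log\Delta$. We put $u(\Delta)=c/p^{\ord_p(c)}$ if $\ord_p(c)\le\ord_p(b)$, and $u(\Delta)=b/p^{\ord_p(b)}$ otherwise.
\end{definition}

For $h\in G=(\Z/m\Z)^\times$ put $k_h=\sum_j(1-2\{ha_j/m\})$. This integer has the parity of $n$, and $k_{-h}=-k_h$. For odd $n$ let
$$\hs=\prod_{h\in G/\{\pm1\}}(-1)^{(|k_h|-1)/2}.$$
For curves we have $|k_h|=1$, so $\hs=1$. Let $m_0=m/2$ if $m\equiv2\pmod 4$, and $m_0=m$ otherwise. For an odd prime $\ell$, let $\langle\cdot\rangle$ be the character of $\Q_\ell^\times$ which extends $\leg{\cdot}{\ell}$ and satisfies $\langle-\ell\rangle=1$.

\begin{theorem}\label{main}
If $n$ is even, then $W(\phi)=1$. For odd $n$ the root number is as follows.

\smallskip
\noindent(a) If $m_0=q=\ell^N$ with $\ell$ odd, then $W(\phi)=\hs\,w\prod_{p\neq\ell}\leg{p}{\ell}^{\nu_p}$, where
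$$w=\begin{dcases}
-\Bigl\langle(-1)^{(n-n_2-1)/2}\,2^{n_\ell-1}q\,u(\Delta_\ell)\prod_{j\notin I_2}a_j\Bigr\rangle&(\Delta_\ell\notin\Q_\ell^{\times q})\\
\langle2\rangle&(\Delta_\ell\in\Q_\ell^{\times q},\ m=q)\\
\langle2\Delta_2\rangle&(\Delta_\ell\in\Q_\ell^{\times q},\ m=2q).
\end{dcases}$$

\noindent(b) Let $m=2^N$. Write $\Delta_2=x(-4)^b5^c$ with $x\in\{\pm1,\pm2\}$, $b\in\Z$, $c\in\Z_2$. Write $a_j/m=a_j'/e_j$ in lowest terms, and put $\Sigma=\sum_{4\mid e_j}\chi_4(a'_j)\frac{m}{2e_j}$. If $m=4$, then
$$W(\phi)=\hs\,i^{\Sigma-1}w\prod_{p\neq2}\leg{-1}{p}^{\nu_p},\qquad
w=\begin{dcases}(-1)^{c(c-1)/2}&(x=1)\\(-1)^c&(x=-1)\\x/2&(x=\pm2).\end{dcases}$$
If $m\geq8$, then $W(\phi)=\hs\,i^{\Sigma-m/4}w$, where $w=-1$ in the following cases and $w=1$ otherwise:
\begin{itemize}
\item $x=1$, $b\equiv0\pmod{m/4}$ and $8c/m\in\{1,2,4,5\}+8\Z_2$;
\item $m=8$, $b$ is odd, and either $x=-1$, or $x=1$ and $c$ is odd;
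\item $m\geq16$, $x=1$, $b\equiv m/8\pmod{m/4}$ and $16c/m\in\{0,1,3\}+4\Z_2$.
\end{itemize}

\noindent(c) If $m_0$ is odd and has exactly two prime factors $p$ and $\ell$, then
$$W(\phi)=\hs\leg{p}{\ell}^{\nu_p+\#(I_\ell\setminus I_2)}\leg{\ell}{p}^{\nu_\ell+\#(I_p\setminus I_2)}.$$

\noindent(d) If $4\mid m$ and $m$ has exactly one odd prime factor $\ell$, then
$$W(\phi)=\hs\leg{2}{\ell}^{\nu_2+\sum_{j\in I_\ell}a_j}\times
\begin{dcases}\leg{-1}{\ell}^{\nu_\ell+n_2}&(8\nmid m)\\1&(8\mid m).\end{dcases}$$

\noindent(e) If $m_0$ has at least three prime factors, then $W(\phi)=\hs$.
\end{theorem}

\begin{note}
For $m=\ell^N$ and $\ba=(r,s,t)$, the first line of (a) reads $w=-\langle-\ell^Nrst\,u(\Delta_\ell)\rangle$. Under the hypotheses of \cite{Y1} or \cite{Y2}, part (a) is the main theorem of that paper. By (e), $\Jac(C)^{\rm new}$ has root number $+1$ for all $r,s,\delta$ once $m_0$ has three prime factors.
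\end{note}

The proof first writes the ramified components of $\phi$ as Hilbert symbols. Such formulas, and the resulting conductors, go back to Coleman--McCallum \cite{CM}; see also \cite{Co,Mi,Pr,Sha}. We claim no novelty for the conductors. At $p=2$, however, we need the whole local character and not only its restriction to the units, so we give a direct derivation at all primes. We then evaluate the symbols on Artin--Hasse exponentials. This turns them into finite differences of $a\ord_p(a)$ and $a\log a$, which replace the Fleck numbers of \cite{Y1,Y2} and allow arbitrary $\ord_p(\Delta_p)$. For $m=2^N$ the field $K$ is wildly ramified over its real subfield. There we use Galois equivariance to show that the local sign is $+1$ whenever the conductor exponent exceeds $8$.

Section 2 relates $C$ to $\phi$ and collects the global facts we need. Section 3 describes the local components of $\phi$. Section 4 computes the local root numbers. Section 5 completes the proof and gives examples.

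\medskip
\textbf{Notation.}
\begin{itemize}
\item $\zeta_m=e^{2\pi i/m}$, $\Phi_m$ is the cyclotomic polynomial, $\sigma_h(\zeta_m)=\zeta_m^h$, and $d=\varphi(m)/2$. We write $F$ for the maximal real subfield of $K$, $\eta$ for the quadratic character of $K/F$, $\fd$ for the absolute different, and $\cN$ for the absolute norm.
\item $\{y\}$ is the fractional part, $B(y)=\{y\}-\frac12$, and $\chi_4$ is the nontrivial character modulo $4$. For odd $e>0$, $\iota_e$ is $1$ or $i$ according as $e\equiv1$ or $3\pmod4$.
\item $\log$ is the $p$-adic logarithm with $\log p=0$. We put $\psi_\infty(x)=e^{-2\pi ix}$ and $\psi_p(x)=e^{2\pi i\{x\}_p}$, where $\{x\}_p$ is the $p$-adic principal part.
\item For $q=p^N$, let $\zeta=\zeta_q$, $E=\Q_p(\zeta)$, $E^+=\Q_p(\zeta+\zeta^{-1})$, $\varpi=1-\zeta$ and $\pi=\varpi\overline\varpi=-\varpi^2/\zeta$. Let $U$ and $U^+$ be the unit groups of $E$ and $E^+$, and $U^{(k)}=1+\varpi^k\Z_p[\zeta]$. We write $x\sim y$ if $x/y\in U^{(1)}$.
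\item The Hilbert symbol is $(x,y)_q=\mathrm{rec}(x)(\sqrt[q]y)/\sqrt[q]y=\zeta^{[x,y]}$, where $\mathrm{rec}$ sends prime elements to arithmetic Frobenius elements. For $\Delta\in\Q_p^\times$, $\kappa(\Delta)$ is the character $(\cdot,\Delta)_q$ of $E^\times$. It is trivial for $\Delta\in1+2pq\Z_p$.
\item The conductor of a local character always means its conductor exponent.
\end{itemize}

\section{The Hecke character associated to the new part}

We use the following identities for Gauss sums \cite[Chapters 1 and 11]{BEW}. The second is the Hasse--Davenport product formula. Note that $g(0)=1$.
\begin{align}
g(a)g(-a)&=\chi(-1)^a\cN(\fp)\qquad(m\nmid a),\label{G1}\\
\prod_{t\bmod p}g(a+tm/p)&=\chi(p)^{-pa}g(pa)\prod_{t\bmod p}g(tm/p)\qquad(p\mid m).\label{G2}
\end{align}
Let $a_j$ be any integers with $m\mid\sum a_j$. By Weil \cite{We}, $J_\ba(\fp)=\prod g(a_j)$ is an algebraic Hecke character with values in $K$, unramified outside $m$, and
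\begin{equation}\label{type}
J_\ba((\alpha))=\prod_{h\in G}\sigma_h^{-1}(\alpha)^{\sum_j\{-ha_j/m\}}\qquad(\alpha\equiv1\bmod m^2).
\end{equation}
It satisfies $\sigma_h(J_\ba(\fp))=J_\ba(\sigma_h\fp)=J_{h\ba}(\fp)$. If $m'\mid m$ and $m/m'$ divides all $a_j$, the Hasse--Davenport lifting formula shows that $J_\ba$ is the character $J_{(m'/m)\ba}$ of level $m'$ composed with the norm. By \eqref{type}, the component of $\phi$ at the embedding $\sigma_h^{-1}$ is $z\mapsto(z/|z|)^{-k_h}$.

\begin{proposition}[Weil]\label{Lfun}
The $L$-function of $\Jac(C)^{\rm new}$ is that of $\phi_{(r,s,t),(-\delta)^{r+s}}$, shifted by $\frac12$.
\end{proposition}
\begin{proof}
The cohomology of the new part is the sum of the eigenlines for the faithful characters of $\mu_m$. These are permuted simply transitively by $G$, so the representation is induced from one line. By the trace formula and \eqref{G1}, Frobenius at $\fp$ acts on that line by
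$$-\sum_x\chi(x^r(\delta-x)^s)=\chi(\delta)^{r+s}\frac{g(r)g(s)}{g(r+s)}=\chi(-\delta)^{r+s}\frac{g(r)g(s)g(t)}{\cN(\fp)}.\qedhere$$
\end{proof}

\begin{lemma}\label{dual}
The restriction of $\phi$ to the ideles of $F$ is $\eta^n$. For $q\geq3$ and $\Delta\in\Q_p^\times$, the character $\kappa(\Delta)$ is trivial on $(E^+)^\times$.
\end{lemma}
\begin{proof}
Since $\phi(\overline\fp)=\overline{\phi(\fp)}$, the character $\phi$ kills norms from $K$ to $F$. So its restriction is $1$ or $\eta$, and the value $(-1)^{k_h}=(-1)^n$ at $-1$ in a real place decides which. The second assertion is the case $n=0$, because $\Q^\times$ is dense in $\Q_p^\times$.
\end{proof}

For an algebraic Hecke character $J$, let $J_V$ denote the local components, normalized so that $J_V$ sends a prime element to $J(V)$ for almost all $V$.

\begin{lemma}\label{cong}
Let $J$ be an algebraic Hecke character of $K$ with values in $K$ and infinity type $\alpha\mapsto\prod\sigma(\alpha)^{e_\sigma}$. Let $\mathfrak l$ be a prime of $K$ above a rational prime $\ell$, and suppose $J(\fp)\equiv1\pmod{\mathfrak l}$ for almost all $\fp$.
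\begin{enumerate}
\item[(a)] For finite $V\nmid\ell$ and $x\in K_V^\times$, we have $J_V(x)\equiv1\pmod{\mathfrak l}$.
\item[(b)] For a unit $x$ of $K_{\mathfrak l}$, we have $J_{\mathfrak l}(x)\equiv\prod_{\sigma\mathfrak l=\mathfrak l}\sigma(x)^{e_\sigma}\pmod{\mathfrak l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto\prod_{V\nmid\infty}J_V(x_V)\prod_\sigma(\sigma x)_{\mathfrak l}^{-e_\sigma}$ is a continuous character of the idele class group with values in the units of $K_{\mathfrak l}$. Its reduction modulo $\mathfrak l$ has finite order and is trivial at almost all primes. Hence the reduction is trivial.
\end{proof}

\section{Local components of the Hecke character}

Let $\Omega$ be the Hecke character of $\Q(i)$ with $\Omega((\alpha))=\alpha/|\alpha|$ for $\alpha\equiv1\pmod{(1+i)^3}$. The classical evaluation of the quartic Jacobi sum \cite[Proposition 9.9.4]{IR} says that $\Omega(\fp)=\chi(-1)g(1)^2g(2)^{-1}\cN(\fp)^{-1/2}$ for $m=4$. For $q=2^N\geq4$, let $\omega$ be the component of $\Omega$ at $1+i$, composed with $\Nm_{E/\Q_2(i)}$. The product formula for $1-i$ and $i$ gives
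\begin{equation}\label{omega}
\omega(\varpi)=\zeta_8^{-1},\qquad\omega(\zeta)=i\quad(q=4),\qquad\omega(\zeta)=-i\quad(q\geq8).
\end{equation}

We shall twice use the expansion
\begin{equation}\label{taylor}
(1+yz)\log(1+yz)=yz+y\sum_{k\geq2}\frac{(-1)^ky^{k-1}}{k(k-1)}z^k\qquad(p\text{ odd},\ y\in p\Z_p).
\end{equation}
All coefficients in the last sum lie in $p\Z_p$. They lie in $p^2\Z_p$ unless $k=2$ or $k=p=3$.

\begin{proposition}\label{primepower}
Let $m=q=p^N$ and let $V$ be the prime above $p$. If $p$ is odd, then $\phi_V=\kappa(\Delta_p)$ on $U^{(1)}$. If $p=2$, then $\phi_V=\omega^\varepsilon\kappa(\Delta_2)$ on $E^\times$, and $\omega^2=\kappa(5^{q/4})$.
\end{proposition}
\begin{proof}
For $q\nmid a$, let $\rho(a)$ be the component at $V$ of the unitary normalization of $g(a)/g(1)^a$. If $p$ is odd, we restrict all characters to $U^{(1)}$ and put $o=0$. If $p=2$, we put $o=q/2$. In that case the product formula expresses $\rho(a)(\varpi)$ through the $2q$-th roots of unity $\sigma\varpi/|\sigma\varpi|$. So in both cases $\rho(a)$ has $p$-power order.

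Let $h\nmid2q$ be a prime number. As in the proof of Eisenstein's reciprocity law, $g(a)^h\equiv\chi(h)^{-ah}g(ah)\pmod h$. Thus Lemma \ref{cong}(a) applies to $J=\chi(h)^{ah}g(a)^h/g(ah)$. The roots of unity of $K$ are distinct modulo a prime above $h$, so $J_V$ is unramified. If $p=2$, the root of unity $2^{-(h-1)/2}J_V(\varpi)\in K$ is congruent, hence equal, to $\leg2h$. The unramified character with this value at $\varpi$ is $(\Nm_{E/\Q_2}(\cdot),h)_2=\kappa(h^{q/2})$. Therefore
$$\rho(ah)=\rho(a)^h\kappa(h^{ah+o}).$$
Both sides are $p$-adically locally constant in $h$. By Dirichlet's theorem the identity holds for all integers $h$ prime to $p$. Consequently there are characters $\theta_1,\dots,\theta_N$, with $\theta_N=1$, such that
\begin{equation}\label{theta}
\rho(a)=\kappa(a^{a+o})\,\theta_k^{a'}\qquad(a/q=a'/p^k\text{ in lowest terms}).
\end{equation}
With $\mathsf s=\sum a_j$, the definition of $\rho$ gives
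\begin{equation}\label{assemble}
\phi_V=\kappa(D)\,\rho(1+q)^{-\mathsf s/q}\prod_j\rho(a_j),\qquad\rho(1+q)=\kappa((1+q)^{1+o}).
\end{equation}
To find the $\theta_k$, let $2\le k\le N$ and $y=p^{k-1}$, and apply \eqref{G2} to $a=q/p^k$.

\textbf{Case (i) $p$ odd.} Let $t$ run over $|t|<p/2$. By \eqref{G1} we have $\rho(b)\rho(-b)=1$, so
$$\theta_{k-1}=\theta_k^p\,\kappa\Bigl(\prod_t(1+ty)^{a(1+ty)}\Bigr).$$
By \eqref{taylor}, the logarithm of the product is congruent to $qy(p^2-1)/24$ modulo $pq$. Hence all $\theta_k$ are trivial, except that $\theta_1=\kappa(1+q)$ when $p=3$ and $N\geq2$. Now \eqref{assemble} gives $\phi_V=\kappa(\Delta_p)$. For $q=3$ we use here that $2\mathsf s\equiv-\mathsf s\pmod9$.

\textbf{Case (ii) $p=2$.} From \eqref{G2} and the formula for $\Omega$ we obtain
\begin{equation}\label{rel}
\theta_{k-1}\theta_1=\theta_k^{2+y}\kappa\bigl((1+y)^a2^{q/2}\bigr),\qquad
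\omega=\kappa((-1)^{q/4})\,\theta_2^2\theta_1^{-1}.
\end{equation}
Here and below we use that $(-4)^{q/4}=(1+i)^q$ is killed by $\kappa$. Since $\log5\equiv-4\pmod{32}$, we also have $\rho(1+q)=\kappa(5^{-q/4})$.

Let $q=4$. Then $\theta_1=\omega^{-1}\kappa(-1)$ and $\theta_1^2=\kappa(12)=\kappa(-3)=\kappa(5)^{-1}$. So $\omega^2=\kappa(5)$, and composing with the norm gives $\omega^2=\kappa(5^{q/4})$ for every $q$. Let $2R$ be the sum of the even $a_j$. Then $R\equiv\varepsilon\pmod2$, and \eqref{assemble} reads
$$\phi_V=\omega^\varepsilon\kappa\Bigl((-1)^\varepsilon5^{\mathsf s/4-(R+\varepsilon)/2}D\prod a_j^{a_j+2}\Bigr).$$
As $z_2=11(\mathsf s-2R)$, the exponent of $5$ differs from that in $\Delta_2$ by $3\mathsf s-6R+2\varepsilon\equiv0\pmod 4$.

Let $q\geq8$ and $\lambda=\kappa(5^{-q/8})$. Then $\lambda^8=(\omega\lambda^5)^2=\kappa(2^{q/2})=1$ and $\kappa((1+y)^a)=\lambda^{\log(1+y)/y}$. Modulo $8$, this exponent is $2,-1,-3$ for $y=2,4,8$, and $1$ for $y\geq16$. Put
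$$\theta'_k=\omega\lambda^{5+t_k},\qquad(t_1,t_2,t_3)=(1,6,4),\qquad t_k=0\quad(k\geq4).$$
Substitution shows that the $\theta'_k$ satisfy \eqref{rel}, and $\theta_N'^2=1$. So the ratios $\theta_k/\theta'_k$ with $k<N$ generate a finite $2$-group in which each of them is a square. This group is trivial. An even number of the $a_j$ are odd, so we may also replace $\theta_N$ by $\theta'_N$ in \eqref{assemble}. Since $2^{k-1}t_k=\gamma(2^k)+1$, we get
$$\phi_V=\kappa\Bigl(D\prod a_j^{a_j+q/2}\Bigr)(\omega\lambda^5)^\varepsilon\lambda^{2z_2/q}=\omega^\varepsilon\kappa(\Delta_2).\qedhere$$
\end{proof}

\begin{proposition}\label{general}
Let $m=qm'$ with $q=p^N>1$ and $p\nmid m'$. Let $V\mid p$, and choose $v$ with $vm'\equiv1\pmod q$.
\begin{enumerate}
\item[(a)] On the principal units of $K_V$ we have $\phi_V=\phi_0^v\circ\Nm_{K_V/E}$, where $\phi_0=\omega^\varepsilon\kappa(\Delta_2)$ if $4\mid q$, and $\phi_0=\kappa(\Delta_p)$ otherwise.
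\item[(b)] $\phi_V$ is trivial on the roots of unity of order prime to $p$ if and only if $\tau_p\in\Z[1/p]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\ell^k\|m'$. Changing the $a_j$ by multiples of $m/\ell^k$, with the sum kept divisible by $m$, does not change $J_\ba$ modulo a prime above $\ell$. By Lemma \ref{cong}(a), it does not change $J_{\ba,V}$ on principal units, where the values have $p$-power order. Hence we may replace $a_j$ by $vm'a_j$. This deletes the indices outside $I_p$ and leaves the $\sigma_v$-conjugate of a character of level $q$, composed with the norm. Likewise $(x,D)_m=(\Nm_{K_V/E}x,D)_q^v$ for principal units $x$. Now apply Proposition \ref{primepower}, or \eqref{G1} if $q=2$.

(b) Let $Q=p^f$ be the order of the residue field and $z\in\mu_{Q-1}$. Choose $x_j\in\frac1{m'}\Z$ with $a_j/m-x_j\in\frac1q\Z$, and let $\ba'=(mx_j)$. Then $J_{\ba'}$ is unramified at $V$ and congruent to $J_\ba$ modulo $V$. By Lemma \ref{cong}(b) and \eqref{type}, $J_{\ba,V}(z)=z^{\sum_{j\in I_p}R_j}$, where
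$$R_j=\sum_{t=0}^{f-1}p^{-t}\sum_{h\in G,\ h\equiv p^t\,(m')}\bigl(B(-ha_j/m)-B(-hx_j)\bigr).$$
Put $M_k=\sum_{t=k}^{k+f-1}p^{-t}B(-p^tx_j)$. The distribution relation for $B$ gives
$$R_j=p^NM_{N_j}-p^{N-1}M_{N_j-1}-\varphi(q)M_0.$$
Modulo $(Q-1)\Z[1/p]$ we have
$$M_{k+1}-M_k=-(Q-1)p^{-k-f}B(-p^{k+f}x_j)\equiv(Q-1)(x_j+\tfrac12),$$
and so $R_j\equiv p^{N-1}(Q-1)((p-1)N_j+1)(a_j/m+\frac12)$. The tame symbol formula gives $(z,D)_m=z^{-(Q-1)\varphi(q)\ord_p(D)/m}$. Thus $\phi_V(z)=z^{-p^{N-1}(Q-1)\tau_p}$.
\end{proof}

\section{Root numbers for the Hecke characters}

\subsection{Preparation for root numbers}

Let $W(\theta,\psi)$ be the local root number of a unitary character $\theta$. We recall its basic properties \cite{Ta}. One has $W(\theta,\psi(a\,\cdot))=\theta(a)W(\theta,\psi)$ and $W(\theta,\psi)W(\overline\theta,\overline\psi)=1$. At a complex place, $W((z/|z|)^k,\psi_\infty\circ\Tr)=(-i)^{|k|}$. At a finite place, suppose that $\psi$ is trivial on the integers but not on $\fp^{-1}$, and that $\theta$ has conductor $f\geq1$. For any $c$ of valuation $-f$,
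\begin{equation}\label{gauss}
W(\theta,\psi)=\cN(\fp)^{-f/2}\sum_{x\in(\mathcal O/\fp^f)^\times}\theta(cx)^{-1}\psi(cx).
\end{equation}
If $f=2k$ and $\theta(1+x)=\psi(cx)$ for all $x\in\fp^k$, this reduces to
\begin{equation}\label{even}
W(\theta,\psi)=\theta(c)^{-1}\psi(c).
\end{equation}

We choose a purely imaginary element $\xi\in K$ by
$$\xi=\zeta_{m_0}^{d-1}/\Phi'_{m_0}(\zeta_{m_0})\quad(m_0\text{ odd}),\qquad\xi=-i/2^{\ord_2(m)-1}\quad(4\mid m).$$
For $m=2^N$ the two expressions agree. The ideal $\xi\fd$ is trivial, except at the odd primes dividing $m$ when $4\mid m$, where its valuation is odd. For $V\mid p\le\infty$ put $\psi_V(x)=\psi_p(\Tr(\xi x))$. Then
$$W(\phi)=\prod_{p\le\infty}W_p,\qquad W_p=\prod_{V\mid p}W(\phi_V,\psi_V).$$
Let $g_p$ be the number of primes of $K$ above $p$. By Galois equivariance, $\phi$ has the same conductor $f_p$ at all of them.

\begin{proposition}\label{unram}
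If $n$ is even, then $W_p=1$ for all $p\le\infty$. If $n$ is odd and $K/F$ is unramified above the finite prime $p$, then $W_p=(-1)^{g_p(f_p+\ord_V(\xi\fd))}$ for $V\mid p$.
\end{proposition}
\begin{proof}
If $V\neq\overline V$, conjugation carries $(\phi_{\overline V},\psi_{\overline V})$ to $(\overline\phi_V,\overline\psi_V)$. The two factors then cancel, and $g_p$ is even. Let $V=\overline V$ be finite. The Fr\"ohlich--Queyrut theorem \cite[Theorem 3]{FQ} states that $W(\theta,\psi_V)=1$ whenever $\theta$ is trivial on the multiplicative group of the completion of $F$. By Lemma \ref{dual}, it applies to $\phi_V$ if $n$ is even. If $n$ is odd and $V$ is inert, it applies to the unramified quadratic twist of $\phi_V$, and that twist changes the root number by $(-1)^{f_p+\ord_V(\xi\fd)}$. Finally, for even $n$ each infinite place gives $(-i)^{|k_h|}(\pm i)^{-k_h}=1$.
\end{proof}

From now on $n$ is odd.

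\subsection{Calculation of $W_\infty$}

\begin{proposition}\label{infinity}
In the five cases of Theorem \ref{main},
$$\hs\,W_\infty=\begin{dcases}
-\Bigl\langle(-1)^{(n-n_2-1)/2}\,2^{n_\ell-1}\prod_{j\notin I_2}(-a_j/m)\Bigr\rangle&\text{(a)}\\
i^{\Sigma-m/4}&\text{(b)}\\
\leg p\ell^{\#(I_\ell\setminus I_2)}\leg\ell p^{\#(I_p\setminus I_2)}&\text{(c)}\\
\leg2\ell^{\sum_{j\in I_\ell}a_j}\leg{-1}\ell^{(n_2+1)m/4}&\text{(d)}\\
1&\text{(e)}.
\end{dcases}$$
\end{proposition}
\begin{proof}
Let $S=\{h\in G:\operatorname{Im}\sigma_h^{-1}\xi<0\}$. The place $\sigma_h^{-1}$ with $h\in S$ contributes $(-i)^{|k_h|-k_h}=\sgn k_h$. For every system $S'$ of representatives of $G/\{\pm1\}$, it follows that
\begin{equation}\label{half}
\hs\,W_\infty=(-1)^{\#(S\setminus S')}\,i^{-d}\,i^{\sum_{h\in S'}k_h}.
\end{equation}

\textbf{Case (i) $4\mid m$.} Here $S=\{h\equiv1\bmod4\}$, and we take $S'=S$. Write $a_j/m=a'_j/e_j$ in lowest terms. The distribution relation and $B(\frac14)-B(\frac34)=-\frac12$ give
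$$\sum_{h\in S}k_h=-\sum_j\sum_{h\in G}\chi_4(h)B\Bigl(\frac{ha_j}m\Bigr)=\sum_{4\mid e_j}\chi_4(a'_j)\frac{\varphi(m)}{2\varphi(e_j)}\prod_{p\mid e_j}(1-\chi_4(p)).$$
This proves (b). In the other cases we need the sum modulo $4$. All odd $a_j$ occur in it, and their number is even. Each odd $p\mid m$ contributes an even factor to every term, and this factor is divisible by $4$ exactly when $p\equiv1\pmod4$.

In case (e), either all terms vanish modulo $4$, or the $j$-th term is congruent to $2a_j$ for all $j$. So the sum vanishes modulo $4$, and $4\mid d$.

In case (d) with $\ell\equiv1\pmod4$, the sum is congruent to $\frac{\ell-1}2\sum_{j\notin I_\ell}a_j$, and $4\mid d$. With $\ell\equiv3\pmod4$, the $j$-th term is congruent to $a_j$ for $j\in I_\ell$ and to $\leg2\ell a_j$ otherwise. Moreover $\sum_{4\mid e_j}a_j\equiv n_2m/2$ and $d\equiv m/2\pmod4$. Since $\sum_{j\notin I_\ell}a_j\equiv\sum_{j\in I_\ell}a_j\pmod2$, we obtain (d).

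\textbf{Case (ii) $m_0$ odd.} Let $h_1<\dots<h_{2d}$ be the integers in $(0,m_0)$ prime to $m_0$. Identify $G$ with $(\Z/m_0\Z)^\times$ and take $S'=\{h_1,\dots,h_d\}$. The real function $e^{-idt}\Phi_{m_0}(e^{it})$ is positive at $t=0$, and its derivative at its $k$-th positive zero is $i/\sigma_{h_k}\xi$. Hence $S^{-1}=\{h_1,h_3,h_5,\dots\}$. With $P=h_1\cdots h_d$, we have in $G$
$$(-1)^{\#(S\setminus S')}=P^{-1}\prod_{h\in S}h=(-1)^{\lfloor d/2\rfloor}P^{-2}=(-1)^{\lceil d/2\rceil}\prod_{h\in G}h.$$
By Wilson's theorem, the first two factors in \eqref{half} have product $-\iota_\ell$ in case (a), and product $1$ in cases (c) and (e).

Let $B_0$ agree with $B$ outside $\Z$ and vanish on $\Z$. The last factor of \eqref{half} is $\prod_j\beta(a_j/m)$, where
$$\beta(y)=\psi_2\Bigl(-\frac12\sum_{h\in S'}B_0(hy)\Bigr)$$
and each $h$ is represented by an odd integer. Let $y=a/e$ be in lowest terms with $e$ odd, and put $\Gamma(y)=\leg ae\iota_e$. By Gauss's lemma for the Jacobi symbol,
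$$\psi_2\Bigl(\frac12\sum_{0<h<e/2}B_0(hy)\Bigr)=\leg ae(-1)^{(e^2-1)/8}\,i^{-(e-1)/2}=\Gamma(y).$$
The sum is unchanged if the bound $e/2$ is replaced by an odd multiple of it, because full periods contribute zero. M\"obius inversion gives $\beta(y)=\prod_{c\mid m_0}\Gamma(cy)^{-\mu(c)}$ for $y\in\frac1{m_0}\Z$.

By quadratic reciprocity, $\Gamma(y+y')=\Gamma(y)\Gamma(y')$ when the denominators are coprime. The same then holds for $\beta$. If $y$ has denominator $\ell^k>1$ and $\ell\nmid c$, then $\Gamma(cy)/\Gamma(c\ell y)=\iota_\ell\langle-cy\rangle$. For such $y$, therefore, $\beta(y)$ equals $\iota_\ell^{-1}\langle-y\rangle$, $\leg p\ell$ and $1$ in cases (a), (c) and (e) respectively. This treats the indices $j\notin I_2$.

For $j\in I_2$ we use $\beta(y+\frac12)=\beta(2y)/\beta(y)$. It gives $\beta(a_j/m)=\langle2\rangle$ if we are in case (a) and $j\in I_\ell$, and $\beta(a_j/m)=1$ otherwise. As $n-n_2$ is odd, multiplying over $j$ gives the result.
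\end{proof}

\subsection{Preparation for Hilbert symbols}

Let $q=p^N\geq3$. Let $T$ act on functions $\Z\to\Z_p$ by the shift $a\mapsto a+1$, and put $X=T-1$. Define
$$A(a)=a\ord_p(a),\qquad L(a)=a\log a+A(a),\qquad A(0)=L(0)=0.$$

\begin{lemma}\label{diff}
For $M\geq1$ we have $X^{2p^{M-1}}A\equiv0\pmod{p^M}$. If $p$ is odd and $M\geq2$, then
$$X^{2p^{M-1}-1}A\equiv X^{(p+1)p^{M-2}-1}L\equiv p^{M-1}\pmod{p^M}.$$
\end{lemma}
\begin{proof}
Put $X_k=T^{p^k}-1$ and $S_k=X_k/X$. Then $X^{p^k}\equiv X_k$ and $X^{p^k-1}\equiv S_k\pmod p$. Let $\mathbf 1_k$ be the indicator function of $p^k\Z$, so that $S_k\mathbf1_k=1$.

We have $A=\sum_{k\geq1}p^kA_k$ with $A_k(a)=p^{-k}a\mathbf1_k(a)$. Here $X_kA_k=\mathbf1_k$ and $X_k^2A_k=0$. Hence $X^{2p^k(M-k)}p^kA_k\equiv0\pmod{p^M}$ for $k<M$. Now $M-k\le p^{M-1-k}$, with strict inequality if $p$ is odd and $k<M-1$. For $k=M-1$ we have $X^{2p^k-1}A_k\equiv S_kX_kA_k=1\pmod p$. This proves both claims about $A$.

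For $L$ we use induction on $M$. Treating $p\mid a$ and $p\nmid a$ separately, we find $L(a)\equiv a-a^p\pmod{p^2}$. So $X^pL\equiv-p!\equiv p\pmod{p^2}$, which is the case $M=2$. Let $k=M-2\geq1$. We claim that
$$X_k^2L\equiv0\pmod{p^{k+1}},\qquad X_k^pL\equiv p^{k+1}\mathbf1_k\pmod{p^{k+2}}.$$
On $p^k\Z$ this follows from $L(p^kz)=p^k(L(z)+kz)$. On another coset $a+p^k\Z$ it follows from \eqref{taylor} with $y=p^k/a$; for $p=3$, note that the third difference of $z^3$ is $6$. By induction, $P=X^{(p-1)p^k-1}$ also kills $L$ modulo $p^{k+1}$. Therefore
$$X^{2p^k}PL\equiv X_k^2PL\equiv X_k^{p-2}S_kX_k^2L\equiv p^{k+1}\pmod{p^{k+2}}.\qedhere$$
\end{proof}

Put $\partial=T\,d/dT$. For a power series $\mathsf g$ in $X$, let $\mathsf g(\zeta)$ be its value at $T=\zeta$. We use the following explicit reciprocity law. It is due to Artin--Hasse and Iwasawa \cite{Iw}, and for arbitrary $p$ it is the multiplicative case of Wiles's law (\cite{Wi}, \cite[Chapter I, \S4]{dS}).

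\begin{theorem}\label{ERL}
Let $\beta\in E^\times$ have norm in $p^\Z$. Let $\mathsf g\in X^\Z\Z_p[[X]]^\times$ be the Coleman series of a norm-compatible sequence through $\beta$ in the cyclotomic tower, so that $\mathsf g(\zeta)=\beta$. Then
$$[\beta,x]=\frac1q\Tr\Bigl(\frac{\partial\mathsf g}{\mathsf g}(\zeta)\log x\Bigr)\qquad(x\in U^{(1)}).$$
For $\beta=1-\zeta^h$ with $p\nmid h$, one can take $\mathsf g=1-T^h$.
\end{theorem}

If two elements of $\Z_p[[X]]$ have the same value at $\zeta$, then their derivatives at $\zeta$ are congruent modulo $\fd=(q/(1-\zeta_p))$.

Let $H=\sum H_aT^a\in X^2\Z_p[T,T^{-1}]$, so that $\sum H_a=\sum aH_a=0$. Put
$$\mathsf g_H=\exp\sum_{k\geq0}p^{-k}H(T^{p^k}).$$
The sum converges on the open unit disc, and $\mathsf g_H(T)^p/\mathsf g_H(T^p)=\exp(pH)$. By Dwork's lemma, $\mathsf g_H\in1+X^2\Z_p[[X]]$. We set $\cE(H)=\mathsf g_H(\zeta)$. Since $\cE(X^k)\equiv1+(-\varpi)^k\pmod{\varpi^{k+1}}$, the $\cE(X^j)$ with $j\geq k$ generate the $\Z_p$-module $U^{(k)}$ for $k\geq2$.

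\begin{proposition}\label{unit}
Let $y\in1+2p\Z_p$. Then $[\zeta,y]=(1-\frac1p)\log y$ and
$$[\cE(H),y]=\Bigl(1-\frac1p\Bigr)\log y\sum_aH_aA(a).$$
\end{proposition}
\begin{proof}
For $x=\mathsf g(\zeta)\in U^{(1)}$ with $\mathsf g\in\Z_p[[X]]^\times$, put $\Lambda(x)=\frac{\log y}q\Tr\bigl(\frac{\partial\mathsf g}{\mathsf g}(\zeta)\bigr)$. As $\Tr\fd\subset\frac{q^2}{2p}\Z_p$, this is a well-defined homomorphism $U^{(1)}\to\Z/q\Z$. For $q\nmid a$ we have $\sum_{k<N}\Tr\zeta^{ap^k}=\varphi(q)\ord_p(a)-q/p$. Hence
$$\Tr\frac{\partial\mathsf g_H}{\mathsf g_H}(\zeta)=\sum_aaH_a\sum_{k<N}\Tr\zeta^{ap^k}\equiv\varphi(q)\sum_aH_aA(a)\pmod{q^2/p}.$$
So the two asserted values are $\Lambda(\zeta)$ and $\Lambda(\cE(H))$, and we must show $[\cdot,y]=\Lambda$. The two maps agree on elements of norm $1$ by Theorem \ref{ERL}. Both vanish on $1+2p\Z_p$, by Lemma \ref{dual}. For odd $p$ these two subgroups generate $U^{(1)}$.

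For $p=2$ they generate the kernel on $U$ of $\kappa(-1):x\mapsto(-1)^{(\Nm x-1)/q}$. This character has conductor $q$, because $E(\sqrt\zeta)/E$ has discriminant $(4)$. It remains to see that both maps vanish on $U^{(q-1)}$. For $\Lambda$ this follows from Lemma \ref{diff} with $M=N-1$. For $[\cdot,y]$, let $f^{(k)}$ be the conductor of $(\cdot,5)_{2^k}$ on $\Q_2(\zeta_{2^k})$. The inductions of these characters to $\Q_2$, for $2\le k\le N$, are distinct irreducible constituents of the permutation representation on the $q$-th roots of $5$. The different of $\Q_2(5^{1/q})$ divides $q/2$, since $\Q_2(\sqrt5)$ is unramified. The conductor-discriminant formula gives
$$\sum_{k=2}^N\bigl((k-1)2^{k-1}+f^{(k)}\bigr)\le(N-1)q.$$
Thus $f^{(N)}\le q-2$, as required.
\end{proof}

\begin{proposition}\label{psymbol}
If $p$ is odd, then $[\cE(H),p^p]=-(p-1)\sum_{a\neq0}H_a\,a\log a$.
\end{proposition}
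\begin{proof}
Let $hh'\equiv1\pmod q$. We use Theorem \ref{ERL} and the identities
$$\sum_{z^p=y}\frac z{z-1}=\frac{py}{y-1},\qquad\sum_{z^q=1,\,z\neq1}\frac{z(z^a-1)}{z-1}=-q\Bigl\{\frac aq\Bigr\}.$$
They give
$$[1-\zeta^{h'},\cE(H)]=\frac{h'}q\sum_{z^q=1,\,z\neq1}\frac{zH(z^h)}{z-1}=h'\sum_aH_a\Bigl\lfloor\frac{ha}q\Bigr\rfloor.$$
Let $h$ run over the integers in $(0,q)$ prime to $p$, and put $\Psi(a)=\sum_hh^{-1}\lfloor ha/q\rfloor$. Then $[p,\cE(H)]=\sum H_a\Psi(a)$. It suffices to prove $p\Psi(a)\equiv(p-1)a\log a\pmod q$.

For $p\nmid a$, taking the logarithm of $\prod_h(ha-q\lfloor ha/q\rfloor)=\prod_hh$ gives Lerch's congruence $\Psi(a)\equiv(1-\frac1p)a\log a\pmod q$. Replacing $h$ by the residue of $ha$ gives $\Psi(ap^j)\equiv a\Psi(p^j)+p^j\Psi(a)\pmod q$. So we need only check that $q/p$ divides $\Psi(p^j)$ for $j\geq1$. For $j\geq N$ we have $\Psi(p^j)=p^j-p^{j-1}$. For $j<N$, put $q'=q/p^j$ and $h=h_0+q'h_1$ with $0<h_0<q'$. Then
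$$\Psi(p^j)=\sum_{k\geq1}(-q')^{k-1}\sum_{h_0}h_0^{-k}\sum_{0\le h_1<p^j}h_1^k.$$
The innermost sum is divisible by $p^{j-1}$, and $q'$ divides $\sum h_0^{-1}$. Hence $q/p$ divides every term.
\end{proof}

In the next two subsections $\xi=\zeta^{d-1}/\Phi_q'(\zeta)$ with $d=\varphi(q)/2$, and $\psi(x)=\psi_p(\Tr(\xi x))$. By the residue theorem,
\begin{equation}\label{residue}
\psi(R(\zeta))=\psi_p\Bigl(-\operatorname*{Res}_{T=1}\frac{T^{d-1}R(T)}{\Phi_q(T)}\,dT\Bigr)\qquad(R\in\Z[T,X^{-1}]).
\end{equation}
The characters of $E/E^+$ are the $\psi(c\,\cdot)$ with $c\in E^+$. Suppose that $K_V=E$, that $\phi_V$ has conductor $2k$, and that $\eta$ is trivial on $U^{(k)}\cap E^+$. Then in \eqref{even} we can take $c=c_0\pi^{-k}$ with $c_0\in U^+$. Since $\pi$ is a norm from $E$,
\begin{equation}\label{eta}
W(\phi_V,\psi)=\eta(c_0).
\end{equation}

\subsection{Calculation of $W_\ell$ when $m_0=\ell^N$ is odd}

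Here $p=\ell$ is odd. We have $\xi\sim(\zeta_\ell-1)/q\sim-\varpi^{q/\ell}/q$ and $\ell\sim-\varpi^{\varphi(q)}$. By \eqref{residue}, $\psi(1/\varpi)=\zeta_\ell$. The conductors in the next proposition are known \cite{CM,Sha}, and cases of the values are found in \cite{Ro,Y1,Y2}.

\begin{proposition}\label{value}
Let $\Delta\in\Q_\ell^\times\setminus\Q_\ell^{\times q}$, and let $b$, $c$ and $u=u(\Delta)$ be as in Definition \ref{data}. Let $f$ be the conductor of $\kappa(\Delta)$. Then $(1-\varpi^{f-1},\Delta)_q=\zeta_\ell^{\,l}$, where
$$(f,l)=\begin{dcases}
((\ell+1)\ell^{N-1},\ u)&(\ell\nmid b)\\
(2\ell^{N-\ord_\ell(c)},\ -u)&(\ell\mid b,\ \ord_\ell(c)\le\ord_\ell(b))\\
((\ell+1)\ell^{N-1-\ord_\ell(b)},\ u)&(\ell\mid b,\ \ord_\ell(c)>\ord_\ell(b)).
\end{dcases}$$
\end{proposition}
\begin{proof}
Let $\ell\mid b$. By Propositions \ref{unit} and \ref{psymbol}, for $k\geq2$,
$$[\cE(X^k),\Delta]=(\ell-1)\Bigl(\frac c\ell\,(X^kA)(0)-\frac b\ell\,(X^kL)(0)\Bigr).$$
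We apply Lemma \ref{diff} to each term. If $\ord_\ell(c)<N$, the first term is nonzero modulo $q$ for the last time at $k=2\ell^{N-\ord_\ell(c)}-1$, where it equals $-c\ell^{N-1-\ord_\ell(c)}$. If $\ord_\ell(c)\geq N$, it vanishes identically. If $b\neq0$, the second term is nonzero for the last time at $k=(\ell+1)\ell^{N-1-\ord_\ell(b)}-1$, where it equals $b\ell^{N-1-\ord_\ell(b)}$. The first of these two indices is the larger exactly when $\ord_\ell(c)\le\ord_\ell(b)$, and they are never equal. The only case left is $b=0$, $\ord_\ell(c)=N$. There $\kappa(\Delta)$ kills $U^{(2)}$, and $[\zeta,\Delta]=-c/\ell$ by Proposition \ref{unit}.

Let $\ell\nmid b$ and $f=(\ell+1)\ell^{N-1}$. Units have smaller conductor by the above, and $u\equiv b\pmod\ell$. So we may assume $\Delta=\ell$. Apply Theorem \ref{ERL} to $\beta=1-\zeta_\ell^t$ for $0<t<\ell$. Comparison with $1-T^{tq/\ell}$ determines $\frac{\partial\mathsf g}{\mathsf g}(\zeta)$ modulo $\fd/(1-\zeta_\ell)$, and shows that it is $\sim q/(\ell(\zeta_\ell-1))$. Summing over $t$, we get $(x,\ell)_q=\psi(c'\log x)$ with
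$$c'\sim\frac1{\ell(\zeta_\ell-1)^2}\sim-\varpi^{-f}.$$
For $x\in U^{(f-1)}$ we have $\log x\equiv x-1\pmod{\varpi^f}$, and the claim follows.
\end{proof}

\begin{proposition}\label{oddroot}
In case (a) of Theorem \ref{main}, $W_\infty W_\ell=\hs\,w$.
\end{proposition}
\begin{proof}
Suppose $\Delta_\ell\notin\Q_\ell^{\times q}$, and let $(2k,l)$ be the pair attached to $\Delta_\ell$ by Proposition \ref{value}. By Proposition \ref{general}, $\phi_V(1-\varpi^{2k-1})=\zeta_\ell^{vl}$. In \eqref{eta} we therefore have $c_0\equiv(-1)^{k+1}vl$. In all three cases of Proposition \ref{value} this gives $W_\ell=\langle-u(\Delta_\ell)m/q\rangle$. Now multiply by Proposition \ref{infinity}.

Suppose $\Delta_\ell\in\Q_\ell^{\times q}$. Then $\phi_V$ is tame, and by Lemma \ref{dual} it is the quadratic character on $U$. So \eqref{gauss} gives $W_\ell=\phi_V(-\varpi)\iota_\ell^{-1}$. We have $-\varpi/\xi\sim q(-\pi)^{(1-q/\ell)/2}$, and $q$ and $\pi$ are norms from $E$ to $E^+$. Hence $\phi_V(-\varpi/\xi)=\leg{-1}\ell^{N-1}$. Since $W_\infty=\hs\,i^{-d}\phi_\infty(\xi)$,
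$$W_\infty W_\ell=\hs\,i^{-d}\iota_\ell^{-1}\leg{-1}\ell^{N-1}\phi_\infty(\xi)\phi_V(\xi)=\hs\leg2\ell\phi_\infty(\xi)\phi_V(\xi).$$
As $\xi$ is a unit outside $\ell$, a Hecke character unramified outside $\ell$ contributes $1$ to $\phi_\infty(\xi)\phi_V(\xi)$. For $m=q$ we are left with $(\xi,D)_q$. This has odd order and square $1$, because $\xi^2\in F$. So it equals $1$.

For $m=2q$ and odd $a$, \eqref{G2} gives $g(a)=\chi(4)^{-a-q}g(q)g(2a)/g(a+q)$. By \eqref{G1}, $\phi$ is then the product of a character unramified outside $\ell$ and $\fp\mapsto\chi(4^t\Delta_2)$, for some $t\in\Z$. We are left with $(\xi,4^t\Delta_2)_{2q}=\pm1$. This equals its $q$-th power, which is the quadratic symbol $(\Nm_{E/\Q_\ell}\xi,\Delta_2)_2$ of $\Q_\ell$. The norm of $\xi$ is an odd power of $\ell$, so the symbol is $\langle\Delta_2\rangle$.
\end{proof}

\subsection{Calculation of $W_2$ when $m=2^N$}

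Let $q=2^N\geq4$. The extension $E/E^+$ has discriminant $(\pi^2)$, so $\eta$ has conductor $2$. Put $\vartheta=-i$ if $q=4$, and $\vartheta=1$ if $q\geq8$. Since $T^{d-1}/\Phi_q(T)=\frac1{2T}(1-\frac{d^2}2X^2+\cdots)$, formula \eqref{residue} gives
\begin{equation}\label{psi2}
\psi(\pi^{-1}\varpi)=-1,\qquad\psi(\zeta^j\pi^{-2}\varpi)=(-1)^{j(j+1)/2}\vartheta\quad(j\geq0).
\end{equation}
Set $y_2=\zeta^{-1}$, and $y_k=1+\pi^{k-2}\varpi$ for $k\geq3$. The next lemma plays the role of \cite[Proposition 2]{Ro} at the prime $2$.

\begin{lemma}\label{wild}
Let $m=q$ and let $\phi_V$ have conductor $f$. If $f=3$, then $W_2=\vartheta\,\phi_V(\varpi)^{-1}(1+\phi_V(\zeta))/\sqrt2$. If $f=2k\geq4$, then $W_2=\vartheta^{-1}\phi_V(y_k)$.
\end{lemma}
\begin{proof}
The group $U/U^{(3)}$ is cyclic of order $4$, generated by $\zeta$. If $f=3$, then $\phi_V(\zeta)=\pm i$, and we insert \eqref{psi2} in \eqref{gauss} with $c=\pi^{-2}\varpi$. If $f=4$, we can take $c=\pi^{-2}$ or $c=\pi^{-2}\zeta$ in \eqref{even}. As $\phi_V(1+\pi)=-1$, the second holds, and $\psi(c)=\vartheta^{-1}$. If $k\geq3$, then \eqref{eta} applies, with $c_0\equiv1$ or $1+\pi\pmod{\pi^2}$. In both cases $\phi_V(y_k)=\psi(c_0\pi^{-2}\varpi)=\vartheta\eta(c_0)$.
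\end{proof}

Put $\lambda_f=\kappa(5^{q/(2f)})$ for $f\in\{2,4,8\}$ with $2f\le q$. For $q\geq8$, put $\alpha=\kappa((-4)^{q/8})=(\cdot,1+i)_2$.

\begin{lemma}\label{cond2}
Let $\Delta\in\Q_2^\times$.
\begin{enumerate}
\item[(a)] $\kappa(\Delta)$ has even conductor. It is unramified if and only if $\Delta\in(-4)^{(q/4)\Z}5^{(q/2)\Z_2}$.
\item[(b)] The conductors of $\omega$, $\alpha$, $\lambda_f$ and $\kappa(-1)$ are $3$, $6$, $f$ and $q$.
\item[(c)] Let $q\geq16$ and $\Delta\notin(-4)^{(q/8)\Z}5^{(q/16)\Z_2}$. Then $\kappa(\Delta)$ has conductor $2k>8$, and $\kappa(\Delta)(y_k)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $U^{(2k)}\subset U^+U^{(2k+1)}$, so the conductor is even by Lemma \ref{dual}. An unramified $\kappa(\Delta)$ kills $\pi$, so it is $1$ or $\kappa(5^{q/2})$. The kernel of $\Q_2^\times/\Q_2^{\times q}\to E^\times/E^{\times q}$ is $H^1((\Z/q\Z)^\times,\mu_q)=H^1(\{\pm1\},\mu_4)$. It has order $2$, and is therefore generated by $(-4)^{q/4}$.

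(b) The character $\kappa(-1)$ was treated in Proposition \ref{unit}. The extension $E(\sqrt\zeta)/E$ has ramification break $q-1$, so composition with its norm preserves conductors less than $q$ \cite[V, \S3]{Se}. This settles $\omega$. The character $(\cdot,1+i)_2$ has conductor $5$ on $\Q_2(i)$. It thus has conductor $2\cdot5-4=6$ on $\Q_2(\zeta_8)$, and hence on all higher levels.

By Proposition \ref{unit} and Lemma \ref{diff}, $\lambda_f$ has conductor at most $f$. By (a), it has order $f$ on $U$. The group $U/U^+U^{(2k)}$ has order $2^k$, which settles $f=2,4$. The dual of $U/U^+U^{(6)}$ is then generated by $\alpha$ and $\lambda_4$, so it does not contain $\lambda_8$.

(c) The characters $\alpha$ and $\lambda_8$ generate all $16$ characters of $U/U^+U^{(8)}$. By (a), $k\geq5$. Let $j$ be the even member of $\{k-4,k-3\}$, so that $j\geq2$ and $2j+8\geq2k$. Put $x=1+\pi^j\varpi$. Then $x^4\in U^{(2j+8)}$. The equivariance $\kappa(\Delta)(\sigma_5x)=\kappa(\Delta)(x)^5$ shows that $\kappa(\Delta)$ kills $\sigma_5x/x$.

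Since $\varpi^8\mid2$, we have $\sigma_5\varpi/\varpi\equiv1+\varpi^3\zeta\pmod{\varpi^8}$. It follows that $\sigma_5\pi/\pi\in U^{(4)}$ and $(\sigma_5\pi/\pi)^j\in U^{(8)}$. Using $\zeta^3\equiv1+\pi+\varpi\pmod{\varpi^4}$, we obtain
$$\frac{\sigma_5x}x\equiv1+\pi^{j+2}\zeta^3\equiv(1+\pi^{j+2}+\pi^{j+3})(1+\pi^{j+2}\varpi)\pmod{\varpi^{2j+8}}.$$
The first factor is in $U^+$, so $\kappa(\Delta)(1+\pi^{j+2}\varpi)=1$. For $j=k-3$ this contradicts the value of the conductor. Hence $j=k-4$, which is the assertion.
\end{proof}

\begin{proposition}\label{tworoot}
In case (b) of Theorem \ref{main}, $W_2=w$.
\end{proposition}
\begin{proof}
We have $\phi_V=\omega\kappa(x(-4)^b5^c)$. We first examine $\kappa(2)$ for $q=4,8$. Apply Theorem \ref{ERL} to the factors of $2=\prod(1-\zeta^h)$, where $h$ is odd and $|h|<q/2$. This gives
\begin{equation}\label{kappa2}
\kappa(2)(y)=\psi\Bigl(-\frac{\log y}8\Bigr)\quad(q=4),\qquad\kappa(2)(y)=\psi\Bigl(\frac{1-2\sqrt2}8\log y\Bigr)\quad(q=8).
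\end{equation}
So the conductors are $6$ and $12$ respectively. Together with Lemma \ref{cond2}, this determines the conductor $f$ of $\phi_V$ in the cases below, and we apply Lemma \ref{wild}.

\textbf{Case $f=3$.} Here $x=1$, $\frac q4\mid b$ and $c=c'q/4$ with $c'\in\Z_2$. Thus $\phi_V=\omega^{1+2c'}$. By \eqref{omega}, $W_2=(-1)^{c'(c'-1)/2}$ if $q=4$, and $W_2=(-1)^{c'(c'+1)/2}$ if $q\geq8$.

\textbf{Case $q=4$, $x\neq1$.} If $x=-1$, then $f=4$ and $\phi_V(i)=(-1)^ci$, so $W_2=(-1)^c$. If $x=\pm2$, then $f=6$ and $y_3=3-2i$. We have $\log y_3\equiv2+2i\pmod8$, so $\kappa(2)(y_3)=-i$ by \eqref{kappa2}. Also $\kappa(-1)(y_3)=-1$, and therefore $W_2=x/2$.

In the remaining cases $q\geq8$. Put $c''=8c/q$.

\textbf{Case $f=4$.} Here $\phi_V=\omega\lambda_4^{c''}$ with $c''$ odd. Proposition \ref{unit} gives $\lambda_4(\zeta)=-i$, so $W_2=(-1)^{(c''+1)/2}$.

\textbf{Case $f=6$.} Here $\phi_V=\omega\alpha\lambda_4^{c''}$ with $c''\in\Z_2$. As $y_3\in U^{(3)}\setminus U^{(4)}$, we get $W_2=(-1)^{c''}\alpha(y_3)$. The norm of $y_3=1+(\zeta-1)^3/\zeta$ to $\Q_2(\zeta^2)$ is $y_3'+2(\zeta^2+3)$, where $y_3'$ is the corresponding element of that field. For $q=8$ this norm is $9$, so $\alpha(y_3)=1$. The term $2(\zeta^2+3)$ has valuation $5$ in $\Q_2(\zeta^2)$ if $q=16$, and at least $9$ if $q\geq32$. Hence $\alpha(y_3)=-1$ for all $q\geq16$.

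\textbf{Case $f=8$.} Here $\phi_V=\omega\alpha^{8b/q}\theta$, where $\theta=\kappa(-5^c)$ if $q=8$, and $\theta$ is an odd power of $\lambda_8$ if $q\geq16$. As $y_4\in U^{(5)}\setminus U^{(6)}$, we have $\alpha(y_4)=-1$. We claim that $\theta(y_4)=1$. For $q=8$ this holds because $\Nm_{E/\Q_2}y_4=641\equiv1\pmod{16}$. For $q\geq16$, take $H=-T^{-2}X^5$. Then $\mathsf g_H\equiv1+H$ modulo $(4,X^8)$, so $y_4\equiv\cE(H)\pmod{\varpi^8}$. Since $\sum H_aA(a)=5A(2)+A(-2)=8$, Proposition \ref{unit} gives $\lambda_8(y_4)=1$. Thus $W_2=(-1)^{8b/q}$.

\textbf{Case $f>8$.} If $q\geq16$, then $W_2=1$ by Lemma \ref{cond2}(c). If $q=8$, then $x=\pm2$ and $f=12$. We have $\log y_6\equiv\pi^4\varpi\pmod8$ and $(1-2\sqrt2)\pi^6/8\equiv1\pmod2$. So \eqref{kappa2} and \eqref{psi2} give $W_2=\psi(\pi^{-2}\varpi)=1$.

These values are the ones listed in Theorem \ref{main}(b).
\end{proof}

\section{Global root number $W(\phi)$}

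\begin{lemma}\label{parity}
For every prime $p$ we have $f_p\equiv\nu_p\pmod2$.
\end{lemma}
\begin{proof}
If $p\nmid m$, then $\phi_V$ agrees on units with the tame character $(\cdot,D)_m$. This is ramified exactly when $m\nmid\ord_p(D)$.

Let $p\mid m$, and let $\phi_0$ be as in Proposition \ref{general}. The extension $K_V/E$ is unramified. If $\phi_0$ is nontrivial on $U^{(1)}$, then $f_p$ is its conductor. Otherwise $f_p$ is $0$ or $1$ according as $\tau_p\in\Z[1/p]$ or not. For odd $p$ the claim now follows from Proposition \ref{value}. For $q=2$, the conductor of $\kappa(\Delta_2)$ is $3$ if $\ord_2(\Delta_2)$ is odd, $0$ if $\Delta_2\in4^\Z(1+4\Z_2)$, and $2$ otherwise. For $4\mid q$ we use Lemma \ref{cond2}. The conductor of $\kappa(\Delta_2)$ is even. That of $\omega\kappa(\Delta_2)$ is odd exactly when $\kappa(\Delta_2)$ has conductor at most $2$, that is, when it agrees with $1$ or $\lambda_2$ on $U$.
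\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For even $n$ we apply Proposition \ref{unram}. Let $n$ be odd. The extension $K/F$ is unramified at all finite primes, except for the prime above $\ell$ in case (a) and the prime above $2$ in case (b).

The number $g_p$ is the index of the subgroup generated by $p$ in $(\Z/m'\Z)^\times$, where $m'$ is the prime-to-$p$ part of $m_0$. If $m'>1$ is a power of an odd prime $\ell$, then $(-1)^{g_p}=\leg p\ell$. If $m'=4$, then $(-1)^{g_p}=\leg{-1}p$. For any other $m'>1$ the $2$-Sylow subgroup of $(\Z/m'\Z)^\times$ is not cyclic, so $g_p$ is even.

Proposition \ref{unram} and Lemma \ref{parity} now give $W_p$ for every $p$ unramified in $K/F$. In particular, in case (d) we get $W_2=\leg2\ell^{\nu_2}$ and $W_\ell=\leg{-1}\ell^{(\nu_\ell+1)m/4}$. Multiplying by the factors in Propositions \ref{infinity}, \ref{oddroot} and \ref{tworoot} proves the theorem.
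\end{proof}

\begin{example}
Consider the whole curve $X^m+Y^m=\delta$. Exchanging $r$ and $s$ does not change $\phi$, so only the factors of the Jacobian fixed by this exchange affect its root number. That root number is therefore the product of the $W(\phi)$ of level $e$ with $\ba=(1,h,-1-h)$ and $D=(-\delta)^{1+h}$, taken over $e\mid m$ and $h\bmod e$ with $h^2\equiv1$, $h\not\equiv-1$.

Let $m$ be odd and $\delta=1$. Write $2^{\ell-1}-1=\ell^{v_\ell}u_\ell$ with $\ell\nmid u_\ell$. Put $w(\ell^N)=-\leg{(-1)^Nu_\ell}\ell$ if $N\geq v_\ell$, and $w(\ell^N)=\leg2\ell$ otherwise. This is the contribution of $e=\ell^N$. For $e=\ell^Np^M$ there are three values of $h$, and the three numbers $n_p$ have sum $8$. The two values with $h\equiv1\pmod{\ell^N}$ have the same $\nu_\ell$. The third has $\nu_\ell=1$ exactly when $p^M\nmid(\ell-1)N+1$. Hence the Fermat curve of odd degree $m$ has root number
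$$\prod_{\ell^N\mid m}\Biggl(w(\ell^N)\prod_{\substack{p^M\mid m,\ p\neq\ell\\p^M\nmid(\ell-1)N+1}}\leg\ell p\Biggr),$$
where both products run over prime powers greater than $1$.
\end{example}

\begin{example}
The Jacobian of $y^2=x^5+\delta x$ corresponds to $m=8$, $\ba=(1,3,4)$ and $D=\delta^5$. Here $\Sigma=0$, and $\Delta_2=-5\delta^5$ up to an eighth power in $\Q_2$. Write $\delta=2^v\delta'$ with $\delta'\in\Z_2^\times$. The root number is $+1$ if $4\mid v$ and $\delta'\equiv11,15,19,31\pmod{32}$, or if $v\equiv2\pmod4$ and $\delta'\not\equiv5\pmod8$. It is $-1$ in all other cases. For $\delta=-p$ with $p\equiv3\pmod8$ prime, the value $-1$ was obtained in \cite[Theorem 6.14]{BPT} under the parity conjecture.
\end{example}

\begin{example}
Table \ref{tab} lists the root number of $\Jac(C)^{\rm new}$ for $C:y^m=x(\delta-x)^2$.
\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
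\hline
$\delta$&$1$&$2$&$3$&$4$&$5$&$6$&$7$&$8$\\\hline
$m=4$&$1$&$-1$&$1$&$1$&$-1$&$-1$&$-1$&$1$\\\hline
$m=6$&$1$&$-1$&$1$&$1$&$1$&$1$&$-1$&$-1$\\\hline
$m=8$&$1$&$1$&$-1$&$1$&$-1$&$1$&$-1$&$1$\\\hline
$m=12$&$1$&$-1$&$-1$&$-1$&$1$&$-1$&$-1$&$-1$\\\hline
$m=15$&$1$&$1$&$1$&$1$&$1$&$-1$&$1$&$-1$\\\hline
$m=16$&$-1$&$-1$&$-1$&$-1$&$-1$&$-1$&$-1$&$-1$\\\hline
\end{tabular}
\medskip
\caption{Root numbers for $(r,s)=(1,2)$.}\label{tab}
\end{table}
\end{example}

\begin{thebibliography}{99}
\bibitem{BPT} D. Barrera Salazar, A. Pacetti and G. Tornar\'ia, On the $2$-Selmer group of Jacobians of hyperelliptic curves, arXiv:2308.08663.
\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi sums}, Wiley, 1998.
\bibitem{BS} B. J. Birch and N. M. Stephens, The parity of the rank of the Mordell--Weil group, \emph{Topology} 5 (1966).
\bibitem{Bi} M. Bisatt, Root number of the Jacobian of $y^2=x^p+a$, arXiv:2102.05720.
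\bibitem{Co} R. Coleman, Anderson--Ihara theory: Gauss sums and circular units, \emph{Adv. Stud. Pure Math.} 17 (1989).
\bibitem{CM} R. Coleman and W. McCallum, Stable reduction of Fermat curves and Jacobi sum Hecke characters, \emph{J. Reine Angew. Math.} 385 (1988).
\bibitem{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.
\bibitem{FQ} A. Fr\"ohlich and J. Queyrut, On the functional equation of the Artin $L$-function for characters of real representations, \emph{Invent. Math.} 20 (1973).
\bibitem{GR} B. H. Gross and D. E. Rohrlich, Some results on the Mordell--Weil group of the Jacobian of the Fermat curve, \emph{Invent. Math.} 44 (1978).
\bibitem{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.
\bibitem{Iw} K. Iwasawa, On explicit formulas for the norm residue symbol, \emph{J. Math. Soc. Japan} 20 (1968).
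\bibitem{Li} E. Liverance, A formula for the root number of a family of elliptic curves, \emph{J. Number Theory} 51 (1995).
\bibitem{Mi} H. Miki, On the conductor of the Jacobi sum Hecke character, \emph{Compositio Math.} 92 (1994).
\bibitem{Pr} D. T. Prapavessi, On the conductor of $2$-adic Hilbert norm residue symbols, \emph{J. Algebra} 149 (1992).
\bibitem{Ro} D. E. Rohrlich, Root numbers of Jacobi-sum Hecke characters, \emph{Illinois J. Math.} 36 (1992).
\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem{Sha} R. T. Sharifi, On norm residue symbols and conductors, \emph{J. Number Theory} 86 (2001).
\bibitem{Shu} J. Shu, Root numbers for the Jacobian varieties of Fermat curves, \emph{J. Number Theory} 226 (2021).
\bibitem{St} M. Stoll, On the arithmetic of the curves $y^2=x^l+A$, II, \emph{J. Number Theory} 93 (2002).
\bibitem{Ta} J. Tate, Number theoretic background, \emph{Proc. Sympos. Pure Math.} 33, Part 2 (1979).
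\bibitem{We} A. Weil, Jacobi sums as ``Gr\"ossencharaktere'', \emph{Trans. Amer. Math. Soc.} 73 (1952).
\bibitem{Wi} A. Wiles, Higher explicit reciprocity laws, \emph{Ann. of Math.} 107 (1978).
\bibitem{Y1} R. Yanagihara, Root numbers for twisted Fermat quotient curves, arXiv:2503.22991.
\bibitem{Y2} R. Yanagihara, Root numbers for twisted Fermat quotient curves II, arXiv:2604.20167.
\end{thebibliography}

\end{document}
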